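\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,url}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\,{:}\,}
\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\iso}{\cong}
\newcommand{\ct}{\cdot}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\ishinit}{\mathsf{ishinit}}
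\newcommand{\Fork}{\mathsf{Fork}}
\newcommand{\Cocone}{\mathsf{Cocone}}
\newcommand{\rz}{\Vdash}

\begin{document}

\title{Homotopy-initial algebras for arbitrary functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is consistent with homotopy type theory that every endofunctor of every universe has a homotopy-initial algebra in that universe. Furthermore, inductive types need only be positive, rather than strictly positive, even in the presence of univalence and large elimination. The proof rests on the notion of a polymorphic universe, which is a universe closed under products indexed by itself. We prove that such a universe has homotopy-initial algebras for all functors, and we construct a realizability model in which all the members of a cumulative hierarchy of univalent universes are polymorphic.
\end{abstract}

\maketitle

\section*{Introduction}

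The constructors of an inductive type $C$ can be collected into one function $FC \to C$, where $F$ is an operation on types. Awodey, Gambino and Sojakova~\cite{AGS} showed that, when $F$ is a polynomial functor, the elimination and propositional computation rules for $C$ amount to a universal property: $C$ is a \emph{homotopy-initial algebra}, meaning that the type of algebra morphisms from $C$ to any algebra is contractible. Sojakova~\cite{Sojakova} extended this to a class of higher inductive types. The universal property makes sense for any functor $F$. One may therefore ask how far the notion of an inductive type extends: which functors can have a homotopy-initial algebra?

To see what is at stake, let us fix a type $R$ and consider a type $D$ with the introduction rule
\begin{equation}
\label{equ:cont}
\tag{I}
\frac{t \co (D \to R) \to R}{\mathsf{sup}(t) \co D} \, .
\end{equation}
The operation $FX = (X \to R) \to R$ is functorial, since $X$ occurs positively in it, but the occurrence is not strictly positive. Types of this kind arise in programming with continuations~\cite{BMS}. If $D$ is homotopy-initial then $\mathsf{sup}$ is an equivalence, and for $R = \Bool$ this is impossible in classical mathematics, by Cantor's theorem~\cite{Reynolds}. Coquand and Paulin~\cite{CP} obtained a contradiction without classical logic by taking $R$ to be an impredicative type of propositions. This is the standard reason for requiring inductive definitions to be strictly positive, as is done in homotopy type theory~\cite[Section~5.6]{hott}. As observed there, however, the contradiction needs the axiom of propositional resizing. It does not tell us whether homotopy type theory itself excludes the rule~\eqref{equ:cont}, for example when $R$ is a univalent universe. The models in Grothendieck $\infty$-toposes are of no help here, since they validate resizing.

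The aim of this paper is to show that homotopy type theory excludes no functor at all. Our main result (Theorem~\ref{thm:main}) provides a model of type theory, with a cumulative hierarchy of univalent universes $\U_0 \co \U_1 \co \ldots$, in which the following statement holds internally for each $n$:
\begin{center}
\emph{every functor on $\U_n$ has a homotopy-initial algebra in $\U_n$.}
\end{center}
There is no condition of accessibility, of truncation or of syntactic form, and the same holds for homotopy-terminal coalgebras. If the functor is given by a type expression, and so acts on all the universes at once, then its algebra remains homotopy-initial in every larger universe. Thus, all positive inductive types, with large elimination, are consistent with univalence.

The familiar way of obtaining initial algebras for all functors, a property that Freyd called \emph{algebraic completeness}~\cite{Freyd}, is to use an impredicative universe, such as that of modest sets~\cite{Hyland}. But by Girard's paradox one impredicative universe cannot contain another~\cite{Coquand,Hurkens}, so this method seems to apply to a single member of a hierarchy. We avoid the difficulty by asking for less. Let us call a universe $\U$ \emph{polymorphic} if $(\Pi X \co \U) B(X)$ is equivalent to a type in $\U$ for every $B \co \U \to \U$. We prove within type theory that a polymorphic universe is algebraically complete. We then show that all the universes of a hierarchy can be polymorphic simultaneously, which is the main step. For this we use realizers divided into levels, with information allowed to flow upwards but not downwards. The elements of the types in $\U_n$ are realized at the levels up to $n$, while the types themselves have names at level $n+1$. A polymorphic function cannot read these names, and so products over $\U_n$ stay at level $n$. A computation at level $n+1$ can inspect all of the names at once, and so it can find the name of such a product.

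Several of our ingredients come from earlier work. Awodey, Frey and Speight~\cite{AFS} obtained initial algebras for truncated types from an impredicative universe, and Shulman~\cite{ShulmanBlog} showed that the truncation can be removed, for the usual inductive and higher inductive types, by splitting an idempotent. Our Theorem~\ref{thm:existence} combines his idea with Freyd's construction of an initial object (cf.~\cite{NRS} for $\infty$-categories). Homotopy-initial algebras for functors that commute suitably with quantification over sizes are constructed in~\cite{LOB}. Positive inductive types in extensional type theory, where univalence fails, go back to Mendler~\cite{Mendler}. Uemura~\cite{Uemura} built a model with one impredicative univalent universe by carrying out the cubical model construction~\cite{CCHM} inside assemblies, and we pass from realizability to univalence in the same way. Our realizers are a layered form of Scott's graph model~\cite{Scott}, with continuity measured by infinite cardinals as in~\cite{BG} and with a restriction on information flow like that in~\cite{ABHR}. To our knowledge, neither the consistency of a hierarchy of polymorphic universes nor that of a hierarchy of algebraically complete ones was known before.

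As in~\cite{AGS}, the computation rules that we obtain are propositional equalities, and we make no claim about normalization. The model is constructed in ZFC with infinitely many inaccessible cardinals.
\smallskip

\noindent
\emph{Organization of the paper.} The paper has a syntactic and a semantic part. Section~\ref{sec:functors} fixes the type theory $\T$ and discusses functors and their algebras. Section~\ref{sec:poly} introduces polymorphic universes and proves that they are algebraically complete. Section~\ref{sec:assemblies} constructs a realizability model of extensional type theory. Section~\ref{sec:model} derives from it a model of $\T$ and proves the main result.

\section{Functors and their algebras}
\label{sec:functors}

\subsection*{The type theory $\T$}
We write $\T_0$ for intensional Martin-L\"of type theory with $\Sigma$-types and $\Pi$-types (both with judgemental $\eta$-rules), identity types, the types $0$, $1$ and $\Nat$, binary sums, pushouts and function extensionality. The type theory $\T$ extends $\T_0$ with a cumulative hierarchy of univalent universes $\U_0 \co \U_1 \co \ldots$, each closed under these forms of type~\cite{hott}. In this section and the next we work in $\T$, and existence always means the construction of an element of a $\Sigma$-type. We let $\U$ be one of the universes and call its elements \emph{small} types.

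Our notation is that of~\cite{AGS}. We write $a = b$ for judgemental equality, and $a \iso b$ when there is a path, that is, an element of $\Id(a,b)$. The composite of $\alpha \co \Id(a,b)$ and $\beta \co \Id(b,c)$ is $\beta \ct \alpha$. Composition of functions is judgementally associative and unital. A path $\theta \co \Id(f,g)$ between functions determines paths $h \circ \theta \co \Id(hf, hg)$ and $\theta \circ k \co \Id(fk, gk)$. We use freely the laws for these operations that follow by $\Id$-elimination.

\subsection*{Functors}
We do not need the infinitely many coherence conditions of an $\infty$-functor. The first one suffices.

\begin{definition} \label{def:functor}
A \emph{functor} on $\U$ consists of a function $F \co \U \to \U$, a function $Ff \co FX \to FY$ for each function $f \co X \to Y$ between small types, paths
\[
\phi_X \co \Id(F(1_X), 1_{FX}) \, , \qquad \phi_{g,f} \co \Id(F(gf), Fg \circ Ff) \, ,
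\]
and, for all composable $f$, $g$, $h$, a path witnessing
\begin{equation}
\label{equ:coh}
(\phi_{h,g} \circ Ff) \ct \phi_{hg,f} \iso (Fh \circ \phi_{g,f}) \ct \phi_{h,gf} \, .
\end{equation}
\end{definition}

We write $\Fun(\U)$ for the type of functors on $\U$. A path $\theta \co \Id(f,g)$ induces a path $F\theta \co \Id(Ff,Fg)$. A functor preserves two-sided inverses, and hence equivalences.

A functor on $\U$ cannot be applied to a type outside $\U$. To discuss large elimination we need functors that are defined without reference to a universe. By a \emph{parameter list} $\Theta$ we mean a finite list of declarations of elements $c \co C$ and of dependent types $x \co C \vdash B(x) \co \mathsf{type}$, where each $C$ is formed in $\T_0$ from the earlier declarations. We write $\Theta[\U]$ for the context obtained by replacing each declaration of the second kind with a variable $B \co C \to \U$.

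\begin{definition} \label{def:definable}
A \emph{definable functor} with parameters $\Theta$ consists of a type $FX$ and terms as in Definition~\ref{def:functor}, all formed in $\T_0$ from $\Theta$, with type variables $X, Y, \ldots$ in place of the small types.
\end{definition}

A definable functor can be applied to arbitrary types. In the context $\Theta[\U_n]$, it determines a functor on $\U_m$ for every $m \geq n$.

The main examples are the following. Consider the expressions built from $X$ and from types not containing $X$ by means of $\times$, $+$, $\to$ and of $\Sigma$ and $\Pi$ over types not containing $X$. Such an expression is \emph{positive} if each occurrence of $X$ lies in the domain of an even number of arrows, and \emph{negative} if each lies in the domain of an odd number.

\begin{lemma} \label{lem:positive}
Every positive expression is a definable functor.
\end{lemma}

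\begin{proof}
We argue by induction, proving at the same time the contravariant statement for negative expressions. The operations $\times$, $\to$, $\Sigma$ and $\Pi$ act on functions, or on families of functions, and by the $\eta$-rules they preserve identities and composites judgementally. So the paths $\phi$ and the coherence~\eqref{equ:coh} for a compound expression are the images of those for its parts, where function extensionality is used to turn a family of paths into a path of families. For a sum, they are defined by function extensionality and case distinction.
\end{proof}

\subsection*{Algebras and algebra morphisms}
Let us fix a functor $F$ on $\U$.

\begin{definition}
An \emph{algebra} $C = (C,c)$ is a small type $C$ with a function $c \co FC \to C$. An \emph{algebra morphism} from $(C,c)$ to $(D,d)$ is a function $f \co C \to D$ with a path $\bar f \co \Id(f \circ c, d \circ Ff)$.
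\end{definition}

We write $\Alg$ for the type of algebras and $\Alg(C,D)$ for the small type of morphisms from $C$ to $D$. By the characterization of paths in $\Sigma$-types, a path from $(f, \bar f)$ to $(g, \bar g)$ is given by a path $\theta \co \Id(f,g)$, which we call its \emph{underlying path}, together with a witness of
\begin{equation}
\label{equ:algpath}
(d \circ F\theta) \ct \bar f \iso \bar g \ct (\theta \circ c) \, .
\end{equation}
The path $\phi_C$ makes $1_C$ into a morphism. The composite of $f \co (C,c) \to (D,d)$ and $g \co (D,d) \to (E,e)$ is the function $gf$ with the path
\begin{equation}
\label{equ:comp}
\overline{gf} \defeq (e \circ \phi_{g,f}^{-1}) \ct (\bar g \circ Ff) \ct (g \circ \bar f) \, .
\end{equation}
For a definable functor, these definitions also apply to types that are not small.

\begin{lemma} \label{lem:assoc}
For composable algebra morphisms $f$, $g$, $h$, there is a path from $(h \circ g) \circ f$ to $h \circ (g \circ f)$ whose underlying path is $\refl(hgf)$.
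\end{lemma}

\begin{proof}
Let $e$ and $k$ be the structure maps of the domain and codomain of $h$, and let $\omega \defeq (h \circ \bar g \circ Ff) \ct (hg \circ \bar f)$. Expanding~\eqref{equ:comp}, we find
\begin{align*}
\overline{(hg)f} & \iso (k \circ \phi_{hg,f}^{-1}) \ct (k \circ \phi_{h,g}^{-1} \circ Ff) \ct (\bar h \circ Fg \circ Ff) \ct \omega \, , \\
\overline{h(gf)} & \iso (k \circ \phi_{h,gf}^{-1}) \ct (\bar h \circ F(gf)) \ct (he \circ \phi_{g,f}^{-1}) \ct \omega \\
& \iso (k \circ \phi_{h,gf}^{-1}) \ct (k \circ Fh \circ \phi_{g,f}^{-1}) \ct (\bar h \circ Fg \circ Ff) \ct \omega \, ,
\end{align*}
where the last step is the interchange law. The two paths agree by~\eqref{equ:coh}.
\end{proof}

\begin{lemma} \label{lem:equiv}
If the underlying function of a morphism $f \co C \to D$ is an equivalence, then composition with $f$ is an equivalence $\Alg(D,E) \to \Alg(C,E)$ for every algebra $E$.
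\end{lemma}

\begin{proof}
This function lies over the equivalence $g \mapsto gf$. On the fiber over $g$, it sends $\bar g$ to $\bar g \circ Ff$ and then composes the result with two fixed paths. Both steps are equivalences, the first because $Ff$ is one.
\end{proof}

\subsection*{Homotopy-initial algebras}
The first part of the next definition is taken from~\cite{AGS}, where $F$ is polynomial.

\begin{definition}
An algebra $C$ is \emph{homotopy-initial} in $\U$ if the type
\[
\ishinit(C) \defeq (\Pi D \co \Alg) \, \mathsf{iscontr}(\Alg(C,D))
\]
is inhabited. The universe $\U$ is \emph{algebraically complete} if the following type is inhabited:
\[
(\Pi F \co \Fun(\U)) (\Sigma C \co \Alg) \, \ishinit(C) \, .
\]
\end{definition}

Homotopy-initiality gives an elimination rule, as it does for W-types. Let $(C,c)$ be an algebra and $E \co C \to \U$, and put $E' \defeq (\Sigma z \co C) E(z)$. A function
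\begin{equation}
\label{equ:step}
e \co (\Pi t \co FE') \, E(c(F\pi_1 (t)))
\end{equation}
makes $E'$ into an algebra, with structure map $t \mapsto (c(F\pi_1(t)), e(t))$, and makes $\pi_1$ into a morphism.

\begin{proposition} \label{prop:elim}
If $C$ is homotopy-initial, then for all $E$ and $e$ as in~\eqref{equ:step} there is a section $s \co (\Pi z \co C) E(z)$ such that $z \mapsto (z, sz)$ is an algebra morphism $C \to E'$ which is right inverse to the morphism $\pi_1$.
\end{proposition}

\begin{proof}
There is a morphism $f \co C \to E'$, and $\pi_1 \circ f \iso 1_C$ since $\Alg(C,C)$ is contractible. Transporting $\pi_2 f$ along the underlying path gives $s$, together with a path from the function $f$ to $z \mapsto (z,sz)$. We transport $\bar f$ along the latter path.
\end{proof}

Here $s$ is the eliminator, and the path making $z \mapsto (z,sz)$ a morphism is its computation rule. We also record the known obstruction to algebraic completeness~\cite{CP,hott}, which shows that our main result cannot be combined with excluded middle or with resizing.

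\begin{proposition} \label{prop:obstruction}
If $\U$ is algebraically complete, then the type of small mere propositions is not equivalent to a small type. In particular, excluded middle fails in $\U$, and if $\U = \U_{n+1}$ then propositional resizing from $\U_{n+1}$ to $\U_n$ fails.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is such a small type, and let $(D,d)$ be homotopy-initial for $FX = (X \to \Omega) \to \Omega$. There is a morphism $t \co (D,d) \to (FD, Fd)$. We have $dt \iso 1$ by homotopy-initiality, and then $td \iso Fd \circ Ft \iso F(dt) \iso 1$. So $d$ is an equivalence. Since $\Omega$ is a set, we obtain an injection $j \co (D \to \Omega) \to D$ by letting $j(P) \defeq d((\lambda Q) \Id(Q,P))$. The predicate $R(x) \defeq (\Pi P)(\Id(jP, x) \to \neg P(x))$ satisfies $R(jR) \leftrightarrow \neg R(jR)$, a contradiction.
\end{proof}

\section{Polymorphic universes}
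\label{sec:poly}

\subsection*{Polymorphic universes and limits}
Nothing in this section uses univalence or pushouts.

\begin{definition}
A universe $\U$ is \emph{polymorphic} if the following type is inhabited:
\[
(\Pi B \co \U \to \U)(\Sigma Z \co \U) \big( Z \simeq (\Pi X \co \U) B(X) \big) \, .
\]
\end{definition}

An impredicative universe is closed under products over all types. A polymorphic universe $\U_n$ need not even be closed under products over the types in $\U_{n+1}$, and it is these products that occur in Girard's paradox.

Let us fix a polymorphic universe $\U$ and a functor $F$ on it. We call a type \emph{moderate} if it is equivalent to $(\Sigma X \co \U) S(X)$ for some $S \co \U \to \U$. By currying, a product of small types over a moderate type is equivalent to a small type. The type $\Alg$ is moderate, and so is any sum of small types over a moderate type.

\begin{lemma} \label{lem:limits}
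Let $K$ be moderate and let $D_k$, for $k \co K$, be small types.
\begin{enumerate}[(i)]
\item There are a small type $W$ and functions $\pi_k \co W \to D_k$ such that, for $Z$ small, every family of functions $u_k \co Z \to D_k$ is propositionally equal to $(\lambda k) \, \pi_k v$ for some $v \co Z \to W$.
\item Let $C$ be small, let $f_k, g_k \co C \to D_k$, and define
\[
\Fork(Z) \defeq (\Sigma u \co Z \to C)(\Pi k \co K) \, \Id(f_k u, g_k u) \, .
\]
There are a small type $E$ and $(m, \theta) \co \Fork(E)$ such that, for $Z$ small, every element of $\Fork(Z)$ is propositionally equal to $(mv, (\lambda k) \, \theta_k \circ v)$ for some $v \co Z \to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take small types equivalent to $(\Pi k \co K) D_k$ and to $(\Sigma x \co C)(\Pi k \co K) \Id(f_k x, g_k x)$, and apply function extensionality.
\end{proof}

\begin{lemma} \label{lem:alglimits} \hfill
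\begin{enumerate}[(i)]
\item There is an algebra $W$ with a morphism $\pi_D \co W \to D$ for every algebra $D$.
\item Let $K$ be moderate and let $f_k, g_k \co C \to D_k$, for $k \co K$, be algebra morphisms. There is an algebra morphism $m \co E \to C$ with a path from $f_k \circ m$ to $g_k \circ m$ in $\Alg(E,D_k)$ for every $k \co K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:limits}(i) with $K = \Alg$. The functions $d \circ F\pi_D \co FW \to D$ give a function $w \co FW \to W$ and paths from $\pi_D \circ w$ to $d \circ F\pi_D$.

For (ii), let $E$, $m$ and $\theta$ be obtained by applying Lemma~\ref{lem:limits}(ii) to the underlying functions. For a morphism $f \co (C,c) \to (D,d)$, define
\[
f^\sharp \defeq (d \circ \phi_{f,m}^{-1}) \ct (\bar f \circ Fm) \co \Id \big( f \circ c \circ Fm, \, d \circ F(fm) \big) \, .
\]
Letting $\tau_k \defeq (g_k^\sharp)^{-1} \ct (d_k \circ F\theta_k) \ct f_k^\sharp$, we have $(c \circ Fm, \tau) \co \Fork(FE)$. Hence there are a function $e \co FE \to E$ and a path $\bar m \co \Id(m \circ e, c \circ Fm)$ such that, for all $k$,
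\[
\tau_k \ct (f_k \circ \bar m) \iso (g_k \circ \bar m) \ct (\theta_k \circ e) \, .
\]
Thus $(E,e)$ is an algebra and $(m, \bar m)$ is a morphism. By~\eqref{equ:comp} we have $\overline{fm} \iso f^\sharp \ct (f \circ \bar m)$, and therefore
\[
(d_k \circ F\theta_k) \ct \overline{f_k m}
\iso g_k^\sharp \ct \tau_k \ct (f_k \circ \bar m)
\iso g_k^\sharp \ct (g_k \circ \bar m) \ct (\theta_k \circ e)
\iso \overline{g_k m} \ct (\theta_k \circ e) \, .
\]
This is condition~\eqref{equ:algpath}.
\end{proof}

\subsection*{Existence of homotopy-initial algebras}
In an ordinary category the two parts of Lemma~\ref{lem:alglimits} would already give an initial object, since equalizers are monomorphisms. Here $m$ need not be an embedding, and we must split an idempotent. A function $q \co X \to X$ is a \emph{quasi-idempotent} if there is a path $\iota \co \Id(qq, q)$ such that $\iota \circ q \iso q \circ \iota$. We use the following result, in which $I$ is the limit of the sequence $\cdots \to X \to X$ whose maps are all $q$.

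\begin{theorem}[Shulman~\cite{ShulmanIdem}] \label{thm:split}
If $X$ is small and $q \co X \to X$ is a quasi-idempotent, then there are a small type $I$ and functions $i \co I \to X$ and $r \co X \to I$ such that $ri \iso 1_I$ and $ir \iso q$.
\end{theorem}

Below, a function $R \co X \to Y$ is called \emph{constant} if there is $y \co Y$ with an element of $(\Pi x \co X) \Id(Rx,y)$.

\begin{theorem} \label{thm:existence}
A polymorphic universe is algebraically complete.
\end{theorem}

\begin{proof}
Let $(W,w)$ be as in Lemma~\ref{lem:alglimits}(i). Apply part (ii) of that lemma to the pairs $f, \pi_D \co W \to D$, indexed by $(D,f) \co (\Sigma D \co \Alg) \Alg(W,D)$. We obtain a morphism $m \co E \to W$, and we define $p \defeq m \circ \pi_E \co \Alg(W,W)$. For every $f \co \Alg(W,D)$, Lemma~\ref{lem:assoc} gives
\[
f \circ p \iso (f \circ m) \circ \pi_E \iso (\pi_D \circ m) \circ \pi_E \, .
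\]
Thus we have:
\begin{itemize}
\item[$(\ast)$] for every algebra $D$, the function $\Alg(W,D) \to \Alg(W,D)$ sending $f$ to $f \circ p$ is constant.
\end{itemize}
In the rest of the proof, $|f|$ denotes the underlying function of a morphism $f$, and $|\alpha|$ the underlying path of a path $\alpha$ between morphisms. Let $p^1 \defeq p$ and $p^{k+1} \defeq p^k \circ p$. By $(\ast)$, we have $p^j \iso p^k$ for all $j, k \geq 2$.

\medskip
\noindent
\emph{Claim 1.} The function $q \defeq |p^3|$ is a quasi-idempotent.
\smallskip

Choose $\gamma \co \Id(p^5, p^2)$ and let $\iota \defeq |\gamma| \circ |p| \co \Id(qq,q)$. Repeated use of Lemma~\ref{lem:assoc} gives paths $p^j \circ p^k \iso p^{j+k}$ whose underlying paths are trivial. Combining these with $\gamma$, we obtain two paths $\alpha, \beta \co \Id(p^8, p^5)$, namely
\[
p^8 \iso p^5 \circ p^3 \iso p^2 \circ p^3 \iso p^5 \, , \qquad
p^8 \iso p^3 \circ p^5 \iso p^3 \circ p^2 \iso p^5 \, ,
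\]
with $|\alpha| \iso |\gamma| \circ q$ and $|\beta| \iso q \circ |\gamma|$. A constant function sends parallel paths to propositionally equal paths. Applying this to $(\ast)$ and passing to underlying paths, we get $|\alpha| \circ |p| \iso |\beta| \circ |p|$. Since $q$ and $|p|$ commute judgementally, it follows that
\[
\iota \circ q \iso |\alpha| \circ |p| \iso |\beta| \circ |p| \iso q \circ \iota \, ,
\]
which proves the claim.

\medskip

Let $I$, $i$ and $r$ split $q$ as in Theorem~\ref{thm:split}, so that $qi \iso i$ and $rq \iso r$. We make $I$ into an algebra with the structure map $\sigma \defeq r \circ w \circ Fi$.

\medskip
\noindent
\emph{Claim 2.} The functions $i$ and $r$ can be made into algebra morphisms.
\smallskip

Since $q$ underlies a morphism, $q \circ w \iso w \circ Fq$. The required paths are
\begin{gather*}
i \circ \sigma \iso q \circ w \circ Fi \iso w \circ Fq \circ Fi \iso w \circ F(qi) \iso w \circ Fi \, , \\
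r \circ w \iso r \circ q \circ w \iso r \circ w \circ Fq \iso r \circ w \circ Fi \circ Fr = \sigma \circ Fr \, .
\end{gather*}
No compatibility between these two paths will be needed.

\medskip

Now consider the morphism $k \defeq (r \circ p) \circ i \co \Alg(I,I)$. Since $p^4 \iso p^3$, we have
\[
|k| \iso r \circ |p| \circ q \circ i \iso r \circ q \circ i \iso 1_I \, .
\]
Let $D$ be an algebra. By Lemma~\ref{lem:equiv}, composition with $k$ is an equivalence from $\Alg(I,D)$ to itself. By Lemma~\ref{lem:assoc} we have $f \circ k \iso ((f \circ r) \circ p) \circ i$, so this equivalence is constant by $(\ast)$. The codomain of a constant equivalence is contractible. Hence $I$ is homotopy-initial.
\end{proof}

A \emph{coalgebra} is a small type $C$ with a function $C \to FC$. Coalgebra morphisms and \emph{homotopy-terminal} coalgebras are defined by reversing the functions in the definitions for algebras.

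\begin{corollary} \label{cor:terminal}
Every functor on a polymorphic universe has a homotopy-terminal coalgebra.
\end{corollary}

\begin{proof}
Definition~\ref{def:functor} and Theorem~\ref{thm:split} are unchanged if the order of composition of functions is reversed. The proofs of Lemmas~\ref{lem:assoc}, \ref{lem:equiv} and~\ref{lem:alglimits} and of Theorem~\ref{thm:existence} use only these, the general laws for functions, equivalences and paths, and Lemma~\ref{lem:limits}. So it suffices to prove the dual of that lemma. Let $\Cocone(Z)$ be either of the types
\[
(\Pi k \co K)(D_k \to Z) \, , \qquad (\Sigma u \co C \to Z)(\Pi k \co K) \, \Id(u f_k, u g_k) \, ,
\]
where now $f_k, g_k \co D_k \to C$. For $Z$ small this type is equivalent to a small one, so $L \defeq (\Sigma Z \co \U) \Cocone(Z)$ is moderate. Let $E$ be a small type equivalent to $(\Pi (Z,\omega) \co L) Z$. By function extensionality, the projections induce an equivalence
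\[
\Cocone(E) \simeq (\Pi (Z, \omega) \co L) \, \Cocone(Z) \, .
\]
Take the element of $\Cocone(E)$ corresponding to $(Z,\omega) \mapsto \omega$. Every $\omega \co \Cocone(Z)$ is its image under a projection $E \to Z$, as required.
\end{proof}

\subsection*{Large elimination}
If both $\U_n$ and $\U_m$ are polymorphic, then a definable functor has a homotopy-initial algebra in each of them. The next lemma says what is needed for the two to agree.

\begin{lemma} \label{lem:large}
Let $n \leq m$ and let $F$ be a definable functor with parameters in $\U_n$. Let $C$ be homotopy-initial in $\U_n$ and $C'$ be homotopy-initial in $\U_m$. If some algebra $T$ in $\U_n$ has a morphism to $C'$, then $C$ is homotopy-initial in $\U_m$.
\end{lemma}

\begin{proof}
We have morphisms $C \to T \to C'$ and $C' \to C$. They are mutually inverse, since $\Alg(C,C)$ and $\Alg(C',C')$ are contractible. The claim follows by Lemma~\ref{lem:equiv}.
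\end{proof}

\section{Layered assemblies}
\label{sec:assemblies}

From now on we work in ZFC. We let $\kappa_0 = \aleph_0$ and fix inaccessible cardinals $\kappa_1 < \kappa_2 < \cdots$. As usual, $V_\kappa$ is the set of sets of rank less than $\kappa$.

\subsection*{The layered graph model}
Let $G_n$ be the cardinal $2^{\kappa_n}$, regarded as a set, and define
\[
\A \defeq \prod_{n < \omega} \mathcal{P}(G_n) \, .
\]
For $x \in \A$, we write $x_n$ for its component at level $n$, and $x_{<n}$ and $x_{\leq n}$ for its initial segments. These range over sets $\A_{<n}$ and $\A_{\leq n}$. Note that $\A_{\leq n} \in V_{\kappa_{n+1}}$.

We call a subset of $\A$ \emph{$n$-open} if it is a union of sets of the form
\[
O_n(s,a) \defeq \{ x \in \A \mid x_{<n} = s \text{ and } a \subseteq x_n \} \, ,
\]
where $s \in \A_{<n}$ and $a$ is a subset of $G_n$ of cardinality at most $\kappa_n$. The $n$-open sets form a topology, and we give $\A^k$ the product topology. The following properties are immediate.
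\begin{enumerate}[(O1)]
\item An intersection of at most $\kappa_n$ sets that are $n$-open is $n$-open.
\item Whether $x$ belongs to a given $n$-open set depends only on $x_{\leq n}$.
\item Any set whose membership depends only on $x_{<n}$ is $n$-open. In particular, $n$-open sets are $(n+1)$-open.
\end{enumerate}

\begin{definition}
A function $f \colon \A^k \to \A$ is \emph{admissible} if, for all $n$ and all $g \in G_n$, the set $\{ \vec x \mid g \in f(\vec x)_n \}$ is $n$-open.
\end{definition}

Thus the output at level $n$ depends arbitrarily on the input at lower levels, continuously on the input at level $n$, and not at all on the input at higher levels.

For each $n$, there are $2^{\kappa_n}$ triples $(s,a,g)$ with $s$ and $a$ as above and $g \in G_n$. We fix an injective coding $[s,a,g] \in G_n$ of these triples, and define \emph{application} by
\[
(x \cdot y)_n \defeq \{ g \in G_n \mid [y_{<n}, a, g] \in x_n \text{ for some } a \subseteq y_n \text{ with } |a| \leq \kappa_n \} \, .
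\]

\begin{lemma} \label{lem:lambda} \hfill
\begin{enumerate}[(i)]
\item A function is admissible if and only if it is continuous for the $n$-open sets, for every $n$. Hence admissible functions are closed under composition.
\item Application is admissible.
\item If $f(\vec x, y)$ is admissible, then there is an admissible function $\lambda y. f(\vec x, y)$ of $\vec x$ such that $(\lambda y. f(\vec x, y)) \cdot z = f(\vec x, z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be admissible. By (O2), $f(\vec x)_{<n}$ depends only on $\vec x_{<n}$. So the preimage of $O_n(s,a)$ is $n$-open, by (O3) and (O1). The converse holds because $\{x \mid g \in x_n\}$ is $n$-open. This proves (i). For (ii), the set of $(x,y)$ with $g \in (x \cdot y)_n$ is the union over $s$ and $a$ of the sets $\{ x \mid [s,a,g] \in x_n\} \times O_n(s,a)$.

For (iii), write $(s,a)$ for the element of $\A$ which is $s$ below level $n$, is $a$ at level $n$ and is empty above it. Define
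\[
(\lambda y. f(\vec x, y))_n \defeq \{ [s,a,g] \mid g \in f(\vec x, (s,a))_n \} \, .
\]
This is admissible in $\vec x$. An $n$-open set contains $z$ if and only if it contains $(z_{<n}, a)$ for some $a \subseteq z_n$ with $|a| \leq \kappa_n$. Applying this to $\{ z \mid g \in f(\vec x, z)_n\}$ gives the equation.
\end{proof}

So $\A$ is a total combinatory algebra, in which every admissible function is represented by an element. Every admissible $\Phi \colon \A \to \A$ has a fixed point, namely $w \cdot w$ for $w = \lambda z. \Phi(z \cdot z)$. We shall often use that
\begin{equation}
\label{equ:flow}
(x \cdot y)_{\leq n} \text{ depends only on } x_{\leq n} \text{ and } y_{\leq n} \, .
\end{equation}
Bijections $G_n + G_n \iso G_n$ induce, level by level, a bijective pairing $\langle -,- \rangle \colon \A \times \A \to \A$. The pairing and its projections $p_0$ and $p_1$ are admissible.

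\subsection*{Assemblies}
We recall the standard model of extensional type theory over a combinatory algebra (see~\cite{vanOosten,Uemura}). An \emph{assembly} is a set $X$ with a relation $x \rz \xi$ between $\A$ and $X$, such that every $\xi \in X$ has at least one \emph{realizer} $x$. Contexts are assemblies, and a type over $X$ is a family of assemblies $(Y_\xi)_{\xi \in X}$. A term is a section $s$ of the family which is \emph{realized}, meaning that there is $r \in \A$ with $r \cdot x \rz s(\xi)$ whenever $x \rz \xi$. The product $\prod_{\xi} Y_\xi$ consists of the realized sections, with these realizers $r$. The sum $\sum_\xi Y_\xi$ consists of pairs, realized by pairs. An equality type has at most one element, realized by all of $\A$. A \emph{subassembly} is a subset with the same realizers.

\begin{definition}
An assembly $X$ is said to be
\begin{enumerate}[(i)]
\item \emph{modest} if no $x \in \A$ realizes two different elements,
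\item \emph{of level $n$} if the truth of $x \rz \xi$ depends only on $x_{\leq n}$ and $\xi$,
\item \emph{$n$-discrete} if every realizer of an element $\xi$ has an $n$-open neighbourhood containing no realizer of any other element.
\end{enumerate}
\end{definition}

All three properties pass to subassemblies. By (O3), a modest assembly of level $n$ is $(n+1)$-discrete, and so is any $n$-discrete assembly.

\begin{lemma} \label{lem:closure}
Let $(Y_\xi)$ be a family of assemblies over an assembly $X$.
\begin{enumerate}[(i)]
\item If $X$ and all $Y_\xi$ are modest, or of level $n$, or $n$-discrete, then so is $\sum_\xi Y_\xi$.
\item If all $Y_\xi$ are modest, or of level $n$, then so is $\prod_\xi Y_\xi$.
\item If all $Y_\xi$ are $n$-discrete and $X$ has at most $\kappa_n$ elements, then $\prod_\xi Y_\xi$ is $n$-discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $p_0$ and $p_1$ are continuous and act level by level. For the other parts, choose a realizer $x_\xi$ of each $\xi \in X$, and let $r$ realize a section $s$. If $Y_\xi$ is modest then $r \cdot x_\xi$ determines $s(\xi)$, so the product is modest. The claim on levels follows from~\eqref{equ:flow}. For (iii), choose an $n$-open neighbourhood $N_\xi$ of $r \cdot x_\xi$ in which no element of $Y_\xi$ other than $s(\xi)$ has a realizer. The set of $r'$ such that $r' \cdot x_\xi \in N_\xi$ for all $\xi$ is $n$-open by (O1). It contains $r$, and any section realized in it is equal to $s$.
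\end{proof}

Given a set $Z$ and an injection $\nu \colon Z \to G_n$, we make $Z$ into an assembly by letting $x \rz z$ if and only if $x_n = \{ \nu(z) \}$. We say that this assembly is \emph{named at level $n$}. It is modest, of level $n$ and $n$-discrete. The next lemma is the reason for considering discreteness.

\begin{lemma} \label{lem:names}
If $X$ is $n$-discrete and $Z$ is named at level $n$, then every function $f \colon X \to Z$ is realized.
\end{lemma}

\begin{proof}
Define $r \colon \A \to \A$ as follows. The set $r(x)_n$ consists of those $\nu(z)$ for which $x$ has an $n$-open neighbourhood $N$ such that $f(\xi) = z$ for every $\xi$ with a realizer in $N$. The other components of $r(x)$ are empty. Then $r$ is admissible by construction. Suppose that $x \rz \xi$. We have $\nu(f\xi) \in r(x)_n$ because $X$ is $n$-discrete, and $r(x)_n$ has no other element because $x$ lies in each of its neighbourhoods. So $r(x) \rz f(\xi)$.
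\end{proof}

We interpret $\Nat$ as the set $\omega$, named at level $0$ by the inclusion $\omega \subseteq G_0$. If $y_0, y_1, \ldots$ are admissible functions, then so is the levelwise union $\bigcup_{k \in x_0} y_k$, and this realizes definitions by recursion and by cases. Binary sums are $\Sigma$-types over the subassembly $\{0,1\}$ of $\Nat$. The W-type of $(Y_\xi)_{\xi \in X}$ consists of the well-founded trees that have a realizer, where $\langle x, r \rangle \rz \mathsf{sup}(\xi, t)$ if $x \rz \xi$ and $r \cdot y \rz t(\eta)$ whenever $y \rz \eta$. Its eliminator is realized by a fixed point. In a quotient, and in particular in a propositional truncation, a class is realized by the realizers of its members.

\subsection*{Universes}
Let us identify an assembly $X$ that has some finite level with the triple consisting of its underlying set, its least level $k$, and its realizability relation regarded as a subset of $\A_{\leq k} \times X$.

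\begin{definition}
We write $\V_n$ for the set of modest assemblies of level $n$ whose underlying set belongs to $V_{\kappa_{n+1}}$. It is a subset of $V_{\kappa_{n+1}}$, and so admits an injection into $G_{n+1}$. We fix one, and regard $\V_n$ as an assembly named at level $n+1$. We write $\V_n^\nabla$ for the assembly with the same elements, each of them realized by all of $\A$.
\end{definition}

Both assemblies carry the tautological family of assemblies. Every family of members of $\V_n$ is a realized function into $\V_n^\nabla$, whereas a function into $\V_n$ is realized only if the names of its values can be computed.

\begin{proposition} \label{prop:universes}
The assemblies $\V_n$ form a cumulative hierarchy of universes, with $\V_n \in \V_{n+1}$. Each $\V_n$, and each $\V_n^\nabla$, contains $0$, $1$ and $\Nat$ and is closed under $\Sigma$-types, $\Pi$-types, equality types, binary sums, W-types and quotients.
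\end{proposition}

\begin{proof}
The \emph{set} $\V_n$ is closed under these operations. For the underlying sets this holds because $\kappa_{n+1}$ is inaccessible. Modesty and level are preserved by Lemma~\ref{lem:closure} for sums and products, by induction on trees and~\eqref{equ:flow} for W-types, and trivially in the remaining cases. This proves the claim for $\V_n^\nabla$.

For $\V_n$ we must also check that the operations are realized. The domain of the operations $\Sigma$, $\Pi$ and $\mathrm{W}$ is the assembly $\sum_{X \in \V_n} (X \to \V_n)$. This is $(n+1)$-discrete by Lemma~\ref{lem:closure}, so Lemma~\ref{lem:names} applies. The same argument works for the other operations, whose domains are $\sum_{X \in \V_n} X \times X$, $\V_n \times \V_n$ and $\sum_{X \in \V_n} (X \times X \to \V_n)$.

Finally, $\V_n$ is modest and of level $n+1$, and its underlying set lies in $V_{\kappa_{n+2}}$, so $\V_n \in \V_{n+1}$. The inclusion $\V_n \subseteq \V_{n+1}$ is realized by Lemma~\ref{lem:names}.
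\end{proof}

\begin{remark} \label{rem:copy}
Every modest assembly $X$ of level $n$, whatever its underlying set, has a canonical copy in $\V_n$. It is obtained by replacing each $\xi \in X$ with the set $\{ x_{\leq n} \mid x \rz \xi \}$. The isomorphism between $X$ and its copy is realized by $\lambda x. x$ in both directions, and so the replacement can be made simultaneously in all the members of a family.
\end{remark}

\subsection*{Small subalgebras}
To obtain large elimination we shall use a result resembling the downward L\"owenheim--Skolem theorem. Let $(M_j)_{j \in J}$ be a family of assemblies indexed by a set $J$ of sorts. A \emph{partial operation} on it consists of
\begin{itemize}
\item an assembly $S$ of \emph{shapes} and, for each $\sigma \in S$, an assembly $P_\sigma$ of \emph{positions},
\item an output sort $j(\sigma) \in J$ and input sorts $j(\sigma, p) \in J$, for $\sigma \in S$ and $p \in P_\sigma$,
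\item subassemblies $D_\sigma \subseteq \prod_{p \in P_\sigma} M_{j(\sigma,p)}$,
\item a realized function $b$ sending $\sigma \in S$ and $u \in D_\sigma$ to $b(\sigma, u) \in M_{j(\sigma)}$.
\end{itemize}

\begin{lemma} \label{lem:subalgebra}
Let all $M_j$ be modest, and suppose we are given finitely many partial operations whose assemblies of shapes are of level $n$. Then there are subsets $T_j \subseteq M_j$, with new realizability relations making them modest assemblies of level $n$, such that:
\begin{enumerate}[(i)]
\item the inclusions $T_j \to M_j$ have a common realizer,
\item each operation $b$ restricts to a realized function sending $\sigma \in S$ and $u \in \prod_p T_{j(\sigma,p)}$ with $u \in D_\sigma$ to $b(\sigma, u) \in T_{j(\sigma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By taking the sum of the assemblies of shapes, we may assume that there is one operation. Choose $r$ such that $r \cdot x \cdot y \rz b(\sigma, u)$ whenever $x \rz \sigma$ and $y \rz u$. Let $\varepsilon \colon \A \to \A$ be the admissible function that empties the components above level $n$. It is idempotent and commutes with $p_0$ and $p_1$. By taking a fixed point, we find $h \in \A$ such that, for all $z$,
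\begin{equation}
\label{equ:fold}
h \cdot z = r \cdot p_0(\varepsilon z) \cdot \big( \lambda w. \, h \cdot (p_1(\varepsilon z) \cdot w) \big) \, .
\end{equation}
In particular, $h \cdot z$ depends only on $z_{\leq n}$. Let $T_j$ consist of the elements of $M_j$ that have a realizer of the form $h \cdot z$, and declare that $z$ realizes $\beta$ in $T_j$ if $h \cdot z$ realizes $\beta$ in $M_j$. Then $T_j$ is modest and of level $n$, and $h$ realizes the inclusions.

For (ii), let $x \rz \sigma$ and let $y$ realize $u$ in $\prod_p T_{j(\sigma,p)}$, where $u \in D_\sigma$. Since $S$ is of level $n$, we have $\varepsilon x \rz \sigma$. By~\eqref{equ:flow} we have $h \cdot (\varepsilon y \cdot w) = h \cdot (y \cdot w)$, and if $w \rz p$ then this realizes $u(p)$ in $M_{j(\sigma,p)}$. So $\lambda w. \, h \cdot (\varepsilon y \cdot w)$ realizes $u$ in $D_\sigma$. By~\eqref{equ:fold}, $h \cdot \langle x, y \rangle$ realizes $b(\sigma,u)$ in $M_{j(\sigma)}$. Thus $b(\sigma, u)$ belongs to $T_{j(\sigma)}$, where it is realized by $\langle x, y \rangle$.
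\end{proof}

\section{A hierarchy of algebraically complete universes}
\label{sec:model}

\subsection*{Review of the cubical model}
The cubical set model of univalence~\cite{CCHM}, with its higher inductive types~\cite{CHM}, is defined constructively. It can therefore be built inside any model of extensional type theory with the structure listed in Proposition~\ref{prop:universes}, and the result is a model of $\T$. See~\cite{Uemura,SU} for this internal form of the construction and for its application to assemblies. We apply it to the assemblies over $\A$ and the universes $\V_n$. We shall need only the following features of its definition.

\begin{enumerate}[(C1)]
\item The objects and arrows of the category of cubes, and the face formulas, are coded by natural numbers. A \emph{context} $\Gamma$ is a presheaf on this category, that is, a family of assemblies $\Gamma(I)$ with a realized restriction operation $\gamma \mapsto \g%
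amma f$.
\item A \emph{type} $A$ over $\Gamma$ is a family of assemblies $A(I,\gamma)$, for $\gamma \in \Gamma(I)$, called its \emph{fibers}, with realized operations of restriction and composition that satisfy certain equations. The composition operation takes an object $I$, a new name $i$, an element $\gamma \in \Gamma(I,i)$, a face formula $\varphi$ and an open box, and returns an element of $A(I, \gamma(i1))$. Here an open box is a compatible family of elements of $A(J,\gamma f)$, indexed by a decidable set of arrows $f \colon J \to (I,i)$ that is determined by $\varphi$. A \emph{term} is a realized section commuting with restriction.
\item The fiber of $(\Pi x \co A) B$ at $(I,\gamma)$ is the subassembly of natural families in
\[
\prod_{f \colon J \to I} \; \prod_{a \in A(J, \gamma f)} B(J, (\gamma f, a)) \, .
\]
This formula also defines products of presheaves that have no composition operation.
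\item Let $\mathcal W$ be one of the universes $\V_n$ and $\V_n^\nabla$. A type is \emph{$\mathcal W$-valued} if its family of fibers is a realized function into $\mathcal W$. The type formers of $\T_0$ preserve this property. The $\mathcal W$-valued types are classified by the presheaf whose value at $I$ is the assembly of $\mathcal W$-valued types over the representable presheaf at $I$. The universe $\U_n$ is this presheaf for $\mathcal W = \V_n$.
\end{enumerate}

We write $\U_n^\nabla$ for the presheaf obtained in (C4) from $\V_n^\nabla$. It is an auxiliary object, and not one of the universes of $\T$. The identity function $\V_n \to \V_n^\nabla$ is realized, and induces a map $\U_n \to \U_n^\nabla$ compatible with the types that they classify. We say that a presheaf is \emph{of level $n$}, or \emph{$n$-discrete}, if all its values are.

\begin{lemma} \label{lem:contexts}
Let $\Theta$ be a parameter list.
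\begin{enumerate}[(i)]
\item The presheaves $\U_n$, $\U_n \to \U_n$ and $\Theta[\U_n]$ are $(n+1)$-discrete.
\item The presheaves $\U_n^\nabla$ and $\Theta[\U_n^\nabla]$ are of level $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_I \subseteq \Nat$ be the assembly of arrows with codomain $I$. By (C2) and (C4),
\[
\U_n(I) = \sum_{X \colon N_I \to \V_n} \mathrm{Str}(X) \, ,
\]
where $\mathrm{Str}(X)$ is the assembly of restriction and composition operations on the family $X$. It is built from $\Nat$ and the members of $X$ by sums, products and equations, so it belongs to $\V_n$. By Lemma~\ref{lem:closure}, $\U_n(I)$ is $(n+1)$-discrete. Its elements lie in $V_{\kappa_{n+1}}$, so there are at most $\kappa_{n+1}$ of them. By (C3) and Lemma~\ref{lem:closure}(iii), it follows that $\U_n \to \U_n$ is $(n+1)$-discrete. In the same way, if the fibers of $C$ belong to $\V_n$, then the fibers of $C$ and of $C \to \U_n$ are $(n+1)$-discrete. The claim for $\Theta[\U_n]$ follows by induction on the length of $\Theta$, using Lemma~\ref{lem:closure}(i).

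The proof of (ii) is the same, using that $\V_n^\nabla$ is of level $n$ and applying part (ii) of Lemma~\ref{lem:closure} instead of part (iii).
\end{proof}

\subsection*{Polymorphism}
Over a discrete context, the smallness of a type can be checked one fiber at a time.

\begin{lemma} \label{lem:small}
Let $A$ be a type over $\Gamma$ whose fibers are modest and of level $n$. Then $A$ is isomorphic to a type classified by a map $\Gamma \to \U_n^\nabla$. If $\Gamma$ is $(n+1)$-discrete, then $A$ is isomorphic to a type classified by a map $\Gamma \to \U_n$.
\end{lemma}

\begin{proof}
Replace each fiber with its copy in $\V_n$, as in Remark~\ref{rem:copy}, and transfer the restriction and composition operations. They keep the same realizers. The resulting type is $\V_n^\nabla$-valued. If $\Gamma$ is $(n+1)$-discrete then so is $\sum_I \Gamma(I)$, and the type is $\V_n$-valued by Lemma~\ref{lem:names}.
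\end{proof}

\begin{proposition} \label{prop:poly}
Every universe $\U_n$ of the model is polymorphic.
\end{proposition}

\begin{proof}
Consider the type $(\Pi X \co \U_n) B(X)$ in the context $B \co \U_n \to \U_n$. By (C3), each of its fibers is a subassembly of a product of members of $\V_n$. So the fibers are modest and of level $n$, by Lemma~\ref{lem:closure}(ii). The context is $(n+1)$-discrete by Lemma~\ref{lem:contexts}. Hence Lemma~\ref{lem:small} gives, in this context, a term $Z \co \U_n$ and an isomorphism between $Z$ and $(\Pi X \co \U_n) B(X)$. An isomorphism is an equivalence, and we conclude by abstracting over $B$.
\end{proof}

\begin{remark}
Let us see why this argument stops short of Girard's paradox. A product of types in $\U_n$ over an arbitrary type $K$ still has fibers that are modest and of level $n$. But the discreteness of the context $K \to \U_n$ requires the bound $\kappa_{n+1}$ on the number of elements of $K$. The types in $\U_{n+1}$ may exceed this bound, and then we have no means of computing the name of the product.
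\end{remark}

\subsection*{Large elimination for definable functors}
We now verify the hypothesis of Lemma~\ref{lem:large}. The proof uses Mendler's way~\cite{Mendler} of presenting a structure map $FM \to M$ as an operation taking a type $Y$, an element of $FY$ and a function $Y \to M$. In this form it depends strictly positively on $M$, and so Lemma~\ref{lem:subalgebra} applies to it.

\begin{proposition} \label{prop:weak}
Let $F$ be a definable functor with parameters $\Theta$, and let $n \leq m$. In the context $\Theta[\U_n]$ of the model, there is an algebra $T$ in $\U_n$ with a morphism to every algebra in $\U_m$.
\end{proposition}

\begin{proof}
We begin by working over $\Gamma \defeq \Theta[\U_n^\nabla]$, where the parameters of $F$ are available as types. Define
\[
\Alg_m \defeq (\Sigma D \co \U_m)(FD \to D) \, , \qquad M \defeq (\Pi (D,d) \co \Alg_m) \, D \, .
\]
The type $M$ is an algebra, with structure map $\alpha(t) \defeq (\lambda (D,d)) \, d(F\pi_D(t))$, and each projection $\pi_D \co M \to D$ is a morphism. The fibers of $M$ are modest by (C3) and Lemma~\ref{lem:closure}(ii).

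We regard these fibers as a family whose sorts are the pairs $(I,\gamma)$, and consider three partial operations on it.
\begin{enumerate}[(a)]
\item \emph{Restriction.} A shape consists of $I$, $\gamma \in \Gamma(I)$ and an arrow into $I$. There is one position.
\item \emph{Composition.} A shape consists of $I$, $i$, $\gamma$ and $\varphi$ as in (C2). The positions are the arrows indexing an open box, and the operation is defined on compatible families.
\item \emph{The structure map}, in the form of the term
\[
\Gamma, \; Y \co \U_n^\nabla, \; t \co FY, \; g \co Y \to M \; \vdash \; \alpha(Fg(t)) \co M \, .
\]
A shape consists of $I$ and an element $(\gamma, Y, t)$ at $I$ of the context $\Gamma, Y \co \U_n^\nabla, t \co FY$. A position consists of an arrow $f \colon J \to I$ and an element of the fiber of $Y$ at $f$, and has sort $(J, \gamma f)$. The operation is defined on natural families, which by (C3) are the possible values of $g$.
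\end{enumerate}
The three assemblies of shapes are of level $n$. This follows from Lemmas~\ref{lem:contexts}(ii) and~\ref{lem:closure}(i), together with the fact that $FY$ is $\V_n^\nabla$-valued by (C4).

Lemma~\ref{lem:subalgebra} now gives modest assemblies $T(I,\gamma) \subseteq M(I,\gamma)$ of level $n$. By (a) and (b), they have realized restriction and composition operations. The required equations hold in $T$ because they hold in $M$. So $T$ is a type over $\Gamma$, and the inclusion is a term $j \co T \to M$ which is injective on each fiber. By Lemma~\ref{lem:small}, we may replace $T$ with an isomorphic type and assume that it is classified by a map $\Gamma \to \U_n^\nabla$.

We can therefore take $Y = T$ and $g = 1_T$ in the restriction of operation (c) to $T$. This gives a realized family of functions $\tau \colon (FT)(I,\gamma) \to T(I,\gamma)$ such that
\[
j \circ \tau = \alpha \circ Fj \, .
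\]
The right-hand side commutes with restriction and $j$ is injective, so $\tau$ commutes with restriction. Thus $\tau \co FT \to T$ is a term, $(T, \tau)$ is an algebra and $j$ is a morphism. Composing $j$ with the projections gives an element of $(\Pi D \co \Alg_m) \Alg(T,D)$.

Finally, we substitute along the map $\Theta[\U_n] \to \Theta[\U_n^\nabla]$. The context $\Theta[\U_n]$ is $(n+1)$-discrete by Lemma~\ref{lem:contexts}, and the fibers of $T$ belong to $\V_n$. So, by Lemma~\ref{lem:names}, over this context $T$ is $\V_n$-valued, that is, a type in $\U_n$.
\end{proof}

We have now assembled everything needed for the main result.

\begin{theorem} \label{thm:main}
Assume that there are infinitely many inaccessible cardinals. Then there is a model of $\T$ in which the empty type has no closed element and the following hold for every $n$.
\begin{enumerate}[(i)]
\item The univalent universe $\U_n$ is polymorphic.
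\item The universe $\U_n$ is algebraically complete, that is, the type
\[
(\Pi F \co \Fun(\U_n)) (\Sigma C \co \Alg) \, \ishinit(C)
\]
is inhabited. Likewise, every functor on $\U_n$ has a homotopy-terminal coalgebra.
\item For every definable functor with parameters in $\U_n$, the homotopy-initial algebra in $\U_n$ is homotopy-initial in $\U_m$ for all $m \geq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The empty type is interpreted by the empty presheaf. Part (i) is Proposition~\ref{prop:poly}. Part (ii) follows from it by Theorem~\ref{thm:existence} and Corollary~\ref{cor:terminal}, which were proved in $\T$. For (iii), we work in the context $\Theta[\U_n]$, from which any other choice of parameters in $\U_n$ is obtained by substitution. By (ii), there are homotopy-initial algebras $C$ in $\U_n$ and $C'$ in $\U_m$. By Proposition~\ref{prop:weak}, some algebra in $\U_n$ has a morphism to $C'$. The claim follows by Lemma~\ref{lem:large}.
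\end{proof}

\subsection*{Positive inductive types}
We end by returning to the question raised in the introduction.

\begin{corollary} \label{cor:positive}
Under the same assumption, $\T$ remains consistent when it is extended with the following, for every $n$ and every positive expression $F$ with parameters in $\U_n$:
\begin{enumerate}[(i)]
\item a type $\mu F \co \U_n$ and a constructor $\mathsf{sup} \co F(\mu F) \to \mu F$,
\item the assertion that $(\mu F, \mathsf{sup})$ is homotopy-initial in $\U_m$, for every $m \geq n$,
\item the elimination and computation rules of Proposition~\ref{prop:elim}, for dependent types $E \co \mu F \to \U_m$ in any universe.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:positive} and Proposition~\ref{prop:elim}.
\end{proof}

For polynomial $F$, these are the W-types with propositional computation rule studied in~\cite{AGS}. For $FX = (X \to R) \to R$, they are the types specified by the rule~\eqref{equ:cont}. Since a parameter in $\U_{n+1}$ may be instantiated with $\U_n$, the model contains inductive types $D \co \U_0$ and $D_n \co \U_{n+1}$ such that
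\[
D \simeq (D \to \Bool) \to \Bool \, , \qquad D_n \simeq (D_n \to \U_n) \to \U_n \, .
\]
Thus the use of resizing in the argument for strict positivity in~\cite[Section~5.6]{hott} cannot be eliminated.

\end{document}
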